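\documentclass[12pt,leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\newcommand{\Diff}{{\rm Diff}_\partial}
\newcommand{\bDiff}{\widetilde{\rm Diff}_\partial}
\newcommand{\Hom}{{\rm Hom}}

\begin{document}
\title{Higher open books on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which closed manifolds admit an open book with binding of codimension
$p\ge 3$. We show that the symmetric signature of such a manifold vanishes after
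inverting $2$. This excludes tori and hyperbolic manifolds, in contrast with the case
$p=2$. We prove that every simply connected manifold of dimension $4j+3\ge 11$ has an
open book of codimension $3$, and we give an existence theorem in every codimension.
\end{abstract}
\maketitle

\section{Introduction and results}\label{intro}

Let $M$ be a closed connected smooth $n$-manifold. An \textit{open book of codimension
$p\ge2$} on $M$ consists of a closed submanifold $K$ with a tubular neighbourhood
$K\times D^p$, and of a smooth fibre bundle $\theta : M\m K\to S^{p-1}$ given by
$\theta(x,y)=y/\|y\|$ on that neighbourhood. We call $K$ the \textit{binding}; the closure
of a fibre is a \textit{page}. The binding may be empty, but it is non-empty in
Theorems \ref{t:three} and \ref{t:all} below.

For $p\ge 3$ these are the \textit{higher open books} of Ara\'ujo dos Santos and Tib\u ar
\cite{AT}. They have been studied mostly on spheres, where they are known as
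Neuwirth--Stallings pairs \cite{Lo, CL, AHSS}. On other manifolds there are criteria for a
given map to define one \cite{DACA}, and there are constructions on certain
$(p-2)$-connected manifolds of dimension $2p-1$ \cite{AHSS, FP}. We are concerned with the
existence problem on a given manifold. Two classical results motivate it.

\smallskip
\noindent
\textbf{Fact 1.} An analytic germ $(\bR^{n+1},0)\to(\bR^p,0)$ with an isolated critical
point induces an open book of codimension $p$ on $S^n$ \cite[\S 11]{Mi}. Milnor's proof
also applies when the source is a real analytic space with an isolated singular point,
and then produces an open book on the link of that space.

\noindent
\textbf{Fact 2.} Every closed orientable manifold of odd dimension $n\ge3$ has an open book
of codimension $2$. This is due to Alexander \cite{Al} for $n=3$, to Winkelnkemper
\cite{Wi} for simply connected manifolds with $n\ge 7$, and to Lawson \cite{La} and Quinn
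\cite{Qu} in general.

\smallskip
We therefore ask:

\smallskip
\noindent
(A). \textit{Does the fundamental group obstruct open books of codimension $p\ge3$, even
in odd dimensions?}

\noindent
(B). \textit{Does Winkelnkemper's theorem have an analogue for $p\ge 3$?}

\smallskip

For $M$ oriented and $u: M\to B\pi$ a map, let $\sigma^*(M,u)\in L^n(\bZ[\pi])$ denote the
symmetric signature of Mishchenko and Ranicki \cite{Ra1}. Our first result answers (A).

\begin{theorem}\label{t:obstr}
If the closed oriented manifold $M$ has an open book of codimension $p\ge 3$, then, for any
group $\pi$ and any $u:M\to B\pi$, the image of $\sigma^*(M,u)$ in
$L^n(\bZ[\frac12][\pi])$ is zero.

If moreover $\pi$ satisfies the Novikov conjecture, then all higher signatures of $(M,u)$
vanish. In particular $u_*[M]=0$ in $H_n(B\pi;\bQ)$.
\end{theorem}

The Novikov conjecture holds for hyperbolic, amenable and linear groups, and for
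fundamental groups of non-positively curved manifolds; see \cite{KL}. Removing this
hypothesis from the statement on higher signatures is equivalent to proving the conjecture
(Remark \ref{r:novikov}). By Lemma \ref{l:linear}, the theorem has the following elementary
consequence.

\begin{corollary}\label{c:net}
Let $M$ be a closed oriented aspherical manifold whose fundamental group satisfies the
Novikov conjecture, for instance a torus or a hyperbolic manifold. Then $M$ has no open book
of codimension $\ge3$. Equivalently, any three smooth functions on $M$ have a non-trivial
linear combination which vanishes at some point together with its differential.
\end{corollary}

\begin{example}\label{e:cone}
Let $X$ be the affine cone over a projectively embedded abelian variety of positive
dimension. Its link is a nilmanifold. A generic linear form $X\to\bC=\bR^2$ has no critical
points outside the vertex. By Fact 1 and Corollary \ref{c:net}, every real analytic germ
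$(X,0)\to(\bR^3,0)$ has critical points on $X\m\{0\}$ arbitrarily close to the vertex.
\end{example}

For (B) we prove two existence theorems. Let $v_k(M)\in H^k(M;\bZ/2)$ be the $k$-th Wu
class.

\begin{theorem}\label{t:three}
Let $M$ be a closed simply connected manifold of dimension $2k+1\ge 9$ with $v_k(M)=0$.
Then $M$ has an open book of codimension $3$.

In particular this holds for every closed simply connected manifold of dimension
$4j+3\ge 11$, and for every closed simply connected spin manifold of dimension $8j+5\ge13$.
\end{theorem}

The second sentence follows from the first since $v_k=0$ for oriented manifolds when $k$ is
odd, and for spin manifolds when $4\nmid k$. In dimensions $4j+1$ some hypothesis is needed,
see Example \ref{e:wu}.

\begin{theorem}\label{t:all}
Let $p\ge3$ and let $M$ be a closed, $(p-2)$-connected, stably parallelizable manifold of odd
dimension $n\ge 2p+3$. Then there is a homotopy sphere $\Sigma$ such that $M\#\Sigma$ has an
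open book of codimension $p$. In particular $M$ is homeomorphic to a smooth manifold having
such an open book.
\end{theorem}

The bound on $n$ is optimal up to an additive constant (Remark \ref{r:range}). These results
fall short of a complete characterization. We do not treat existence in even dimensions or
when $v_k\ne0$, and we do not know whether $\Sigma$ is needed for $p\ge4$.

Theorem \ref{t:obstr} is proved in \S\ref{obstr}. In \S\ref{simply} and \S\ref{higher} we
construct ordinary open books whose page is a product $F\times D^{p-2}$, and then make the
monodromy commute with the projection to the disc.

\section{Preparations}\label{prep}

All manifolds are smooth, corners are rounded when necessary, and $I=[0,1]$.

\subsection{Linear systems of hypersurfaces.}
The following is a dual form of the submersion criterion of \cite{AT}.

\begin{lemma}\label{l:linear}
$M$ has an open book of codimension $p$ if and only if there is a smooth map
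$\psi:M\to\bR^p$ such that $0$ is a regular value of $\langle\eta,\psi\rangle$ for every
$\eta\in\bR^p\m\{0\}$.
\end{lemma}
\begin{proof}
At a zero of $\psi$ the condition says that $d\psi$ is onto. At any other point it says that
$\psi/\|\psi\|$ is a submersion. If it holds, then for small $\delta$ the set
$\{\|\psi\|\le\delta\}$ is a product neighbourhood of $K=\psi^{-1}(0)$, and Ehresmann's
theorem applies to $\psi/\|\psi\|$ on the compact manifold $\{\|\psi\|\ge\delta\}$.
Conversely, take $\psi=\rho\,\theta$, where $\rho$ is smooth and positive on $M\m K$ and equal
to $\|y\|$ near $K$.
\end{proof}

\subsection{From codimension $2$ to codimension $p$.}\label{ss:mono}
Let $P$ be a compact manifold with non-empty boundary, and let $\Diff(P)$ be the group of
diffeomorphisms which are the identity near $\partial P$. For $\phi\in\Diff(P)$, glue two
copies of $P\times I$ along their boundaries, by $\phi$ on $P\times\{1\}$ and by the identity
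elsewhere. The result $M(\phi)$ is the ordinary open book with page $P$ and monodromy $\phi$.
It depends only on the concordance class of $\phi$ relative to $\partial P$. Composing
$\phi$ with a diffeomorphism supported in a disc changes $M(\phi)$ by connected sum with a
homotopy sphere.

\begin{lemma}\label{l:mono}
If $P=F\times D^{p-2}$ and $\phi\in\Diff(P)$ commutes with the projection to $D^{p-2}$, then
$M(\phi)$ has an open book of codimension $p$ with page $F$.
\end{lemma}
\begin{proof}
Write $P\times I=F\times D^{p-1}$. Gluing the two copies along $F\times\partial D^{p-1}$ gives
a bundle over $S^{p-1}$ with fibre $F$, whose boundary is the trivial bundle
$\partial F\times S^{p-1}$. It remains to identify the two copies of
$\partial F\times D^{p-1}$. This gives the same manifold as inserting $\partial F\times D^p$
between them.
\end{proof}

\subsection{Thickenings.}
Let $Y$ be a finite simply connected complex of dimension $\le k$, and let
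$w\ge\max(k+3,6)$. A \textit{$w$-thickening} of $Y$ is a compact $w$-manifold $W$ with simply
connected boundary, together with a homotopy equivalence $Y\to W$. By \cite{Sm}, $W$ has a
handle decomposition with handles of index $\le k$. We use two theorems of Wall \cite{Wa1}.

\smallskip
\noindent
(W1) A $(2k-w+1)$-connected map from $Y$ to a $w$-manifold $Q$ is homotopic to a composite
$Y\to W\subset Q$, where $W$ is a $w$-thickening.

\noindent
(W2) If $w\ge 2k+1$, two $w$-thickenings of $Y$ with stably isomorphic tangent bundles are
diffeomorphic.

\begin{lemma}\label{l:hcob}
Let $W$ and $P\subset\partial W$ be thickenings with $\dim P=\dim W-1$, and suppose that the
inclusion $P\to W$ is a homotopy equivalence. Then $(W,P)\cong(P\times I,P\times\{0\})$.
\end{lemma}
\begin{proof}
The closure $P'$ of $\partial W\m P$ is simply connected by van Kampen's theorem, and
$H_*(W,P')=0$ by duality. Apply the relative $h$-cobordism theorem.
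\end{proof}

\subsection{Common complements of Lagrangians.}\label{ss:alg}
Fix $\e=\pm1$. Let $H=L\oplus E$, where $L$ and $E$ have bases $e_1,\dots,e_g$ and
$f_1,\dots,f_g$ over $\bZ$. Give $H$ the $\e$-symmetric form for which $L$ and $E$ are
isotropic and $e_i\cdot f_j=\delta_{ij}$. We write vectors as $(a,b)$, with $a\in L$ and
$b\in E$. A \textit{Lagrangian} is an isotropic direct summand of rank $g$.

A matrix $X:E\to L$ is \textit{even} if $X=\beta-\e\beta^T$ for some integer matrix $\beta$.
To \textit{stabilize} a Lagrangian $L'$ means to add a hyperbolic pair $e_0,f_0$ to $H$ and
to replace $(L,E,L')$ by $(L\oplus\bZ e_0,\,E\oplus\bZ f_0,\,L'\oplus\bZ f_0)$. The next
lemma is a variant of the vanishing of the odd surgery groups of $\bZ$, cf.\ \cite{Wa2}.

\begin{lemma}\label{l:alg}
Let $L'$ be a Lagrangian. After finitely many stabilizations, there is an even $X$ whose graph
$\{(Xb,b)\}$ is a direct complement of $L'$.
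\end{lemma}
\begin{proof}
Call $L'$ \textit{good} if the conclusion holds. The graph of $X$ is a complement of $L'$
exactly when $(a,b)\mapsto a-Xb$ is an isomorphism $L'\to L$. Consider the following
isometries of $H$:
\begin{enumerate}
\item a change of basis of $L$ together with the dual change for $E$;
\item $(a,b)\mapsto(a-Xb,b)$ with $X$ even;
\item $(a_i,b_i)\mapsto(\e b_i,a_i)$ for one index $i$.
\end{enumerate}

We claim that $L'$ is good if its image under one of these moves is good. This is clear for
(1) and (2). For (3), say with $i=1$, we may assume that all the necessary stabilizations have
been made. Then for some even $X$ the linear forms
\begin{equation}\label{eq:forms}
\e b_1-X_{11}a_1-\sum_{j>1}X_{1j}b_j,\qquad a_i-X_{i1}a_1-\sum_{j>1}X_{ij}b_j\quad(i>1)
\end{equation}
are coordinates on $L'$. Stabilize once more. Let $X'$ be equal to $X$ on the indices
$0,2,\dots,g$, with $0$ in the role of $1$. Put $X'_{10}=1$ and $X'_{01}=-\e$, and let the
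remaining entries be zero. Then $X'$ is even. On $L'\oplus\bZ f_0$, where $a_0=0$, the
components of $a-X'b$ are $a_1-b_0$ and the forms (\ref{eq:forms}) with $b_0$ in place of
$a_1$. They are coordinates, which proves the claim.

It now suffices to find moves after which $a:L'\to L$ is an isomorphism. Take a primitive
vector $x=(a,b)\in L'$. We first make $a$ primitive.

If $g=1$ and $\e=1$, then $ab=0$ and we use (3) if necessary. If $g=1$ and $\e=-1$, the moves
(2) and (3) perform Euclid's algorithm with even quotients, which reaches $a=\pm1$. If
$g\ge2$, arrange $b=b_1f_1$ by (1). When $a_1=0$, move (3) with $i=1$ makes $a$ primitive.
When $a_1\ne0$, use (2) to replace $a_2$ by $a_2+tb_1$. We choose $t$ so that this integer is
not divisible by any prime which divides $a_1$ but not $b_1$. Then $a$ is primitive, because
$x$ is.

By (1) we may assume $a=e_1$. Then $L'=\bZ x\oplus L''$, where $L''=L'\cap\{a_1=0\}$. For
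$y\in L''$ the equation $x\cdot y=0$ expresses the coordinate $b_1$ of $y$ as an integral
linear combination of its coordinates of index $\ge2$. Hence $L''$ projects isomorphically
onto a Lagrangian of the span of the $e_i,f_i$ with $i\ge2$. We conclude by induction on $g$,
using moves in these coordinates only.
\end{proof}

\section{Proof of Theorem \ref{t:obstr}}\label{obstr}

We construct an algebraic null-cobordism of $M$. For ordinary open books only an asymmetric
structure is available, which is the source of Quinn's invariant \cite{Qu}. The new point is
that for $p\ge3$ the equator $S^{p-2}$ is connected, and this makes the structure symmetric.

Let $F$ be the page over the north pole of $S^{p-1}$. For $v$ in the equator $S^{p-2}$, put
\[ M_v:=K\cup\{x\in M\m K\mid\langle\theta(x),v\rangle\ge0\}. \]
Then $M_v$ and $M_{-v}$ are compact $n$-manifolds which cover $M$ and meet along their common
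boundary. Both contain $F$. The inclusion $F\subset M_v$ is a homotopy equivalence, since
$\theta$ is trivial over a hemisphere. Therefore so is the inclusion
\[ Z:=(F\times M)\cup(M\times F)\ \subset\ Z_v:=(M_v\times M)\cup(M\times M_{-v}). \]
Note that $Z_v$ contains the diagonal of $M\times M$.

Let $\widetilde M\to M$ be the $\pi$-covering induced by $u$. For $S\subset M\times M$, let
$\widehat S$ be its preimage in $(\widetilde M\times\widetilde M)/\pi$. The diagonal lifts
canonically to a map $\Delta:M\to\widehat Z_v$. We obtain a class
\[ \delta_v:=\Delta_*[M]\in H_n(\widehat Z_v)\cong H_n(\widehat Z). \]

\begin{lemma}\label{l:sym}
The class $\delta=\delta_v$ does not depend on $v$, and it is fixed by the involution $T$
which exchanges the two factors.
\end{lemma}
\begin{proof}
Replace the inequality $\ge0$ by $\ge-\frac12$ in the definition of $M_{\pm v}$. This
enlarges $Z_v$ to a set into which $Z$ still includes as a homotopy equivalence, and which
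contains $Z_{v'}$ for all $v'$ near $v$. So $\delta_v$ is locally constant, and hence constant
since $p\ge3$. The involution $T$ fixes $\Delta$ and maps $Z_v$ to $Z_{-v}$. Thus
$T\delta_v=\delta_{-v}=\delta_v$.
\end{proof}

Triangulate the pair $(M,F)$ and take coefficients in $\bZ[\frac12]$. Put
$R=\bZ[\frac12][\pi]$, and let
\[ f:\ C:=C_*(\widetilde M)\longrightarrow D:=C_*(\widetilde M,\widetilde F) \]
be the projection; both are finite free $R$-complexes. The kernel of the surjection
$f\otimes f:C\otimes_RC\to D\otimes_RD$ is $C_*(\widehat Z)$.

Recall from \cite{Ra1} that symmetric structures on $C$ and on the pair $f$ are elements of
groups $Q^n(C)$ and $Q^{n+1}(f)$. These are the $\bZ/2$-hypercohomology groups of
$C\otimes_RC$ and of the mapping cone of $f\otimes f$. As $2$ is invertible, they reduce to
groups of invariants:
\[ Q^n(C)=H_n(C\otimes_RC)^T,\qquad Q^{n+1}(f)=H_n(\widehat Z)^T. \]
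By Lemma \ref{l:sym}, $\delta$ makes $f$ a symmetric pair. Its boundary is $C$ with the
structure $\Delta_*[M]$, which is the symmetric Poincar\'e complex of $M$.

The pair is Poincar\'e if the slant product with the image of $\delta$ in
\[ H_n(\widehat Z,\widehat{F\times M})=H_n(D\otimes_RC_*(\widetilde F)) \]
gives isomorphisms $H^{n-j}(M,F;R)\to H_j(F;R)$. Use the homotopy equivalences
$F\subset M_v$ in the first factor and $F\subset M_{-v}$ in the second. They identify this
image with the image of $[M_{-v},\partial M_{-v}]$ under the diagonal. The slant product is
therefore the Lefschetz duality isomorphism
\[ H^{n-j}(M,M_v;R)=H^{n-j}(M_{-v},\partial M_{-v};R)\longrightarrow H_j(M_{-v};R). \]
Hence $\sigma^*(M,u)=0$ in $L^n(R)$.

The map $L^n(\bZ[\pi])\to L^n(\bQ[\pi])$ is a rational isomorphism \cite[\S3.6]{Ra2}, so
$\sigma^*(M,u)$ is a torsion element. Rationally, $\sigma^*(M,u)$ is the image of
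$u_*(\mathcal L(M)\cap[M])$, where $\mathcal L$ is the Hirzebruch class, under the assembly
map
\[ A:\bigoplus_{i\ge0}H_{n-4i}(B\pi;\bQ)\to L^n(\bZ[\pi])\otimes\bQ. \]
The Novikov conjecture is equivalent to the injectivity of $A$ for all $n$, see \cite{KL}. It
therefore gives $u_*(\mathcal L(M)\cap[M])=0$, and the component of degree $n$ of this class
is $u_*[M]$. This ends the proof of Theorem \ref{t:obstr}. \qed

\begin{remark}\label{r:novikov}
Suppose that the Novikov conjecture fails. Then some $x\ne0$ lies in the kernel of $A$, for a
finitely presented group $\pi$. A standard surgery argument produces a bundle over $S^2$,
that is, an open book of codimension $3$ with empty binding, which has a non-zero higher
signature.

Namely, increase $n$ by a large multiple of $4$. Let $F^{n-2}$ be the boundary of a regular
neighbourhood in $\bR^{n-1}$ of a finite complex which has fundamental group $\pi$ and carries
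$x$. By the surgery exact sequence \cite{Wa2}, a non-zero multiple of $x$ is realized by the
normal invariant of a simple homotopy equivalence $W\to F\times D^2$ which is a diffeomorphism
on the boundary. So $V=W\cup(F\times D^2)$ has a non-zero higher signature. By the
$s$-cobordism theorem, $V$ is obtained from two copies of $F\times D^2$ by gluing with some
$\phi\in\Diff(F\times I)$, where $I\subset\partial D^2$. By the product formula
\cite[Appendix I]{Ha}, $\phi\times{\rm id}_{S^1}$ is trivial as a pseudo-isotopy, hence
isotopic to a level-preserving diffeomorphism. Thus $V\times S^1$ fibres over $S^2$, and it
has a non-zero higher signature for $\pi\times\bZ$.
\end{remark}

\begin{example}\label{e:wu}
If $M^{2k+1}$ has an open book of codimension $3$, then $w_{2k-1}(M)=0$. Indeed, the page $F$
has dimension $2k-1$ and trivial normal bundle, so $v_k(M)$ vanishes on $F$ and comes from
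$M/F$. This space is the one-point compactification of $(F\m K)\times\bR^2$, hence a double
suspension. Wu's formula then gives $w_{2k-1}=Sq^{k-1}v_k=0$.

For instance, the simply connected manifold $SU(3)/SO(3)\times\bC P^{2j}$ has dimension
$4j+5$ and $w_{4j+3}\neq0$, so it has no open book of codimension $3$.
\end{example}

\section{Simply connected manifolds}\label{simply}

Let $M$ be closed and simply connected, of dimension $2k+1$ with $k\ge4$, and put
$\e=(-1)^k$. Choose a handle decomposition ordered by index. Let $U$ be the union of the
handles of index $\le k$, let $U'$ be the union of the others, and let
$N=\partial U=\partial U'$. The inclusions of $N$ in $U$ and $U'$, and those of $U$ and $U'$
in $M$, are $k$-connected. In particular $U$ and $U'$ are thickenings of simply connected
$k$-complexes.

As in \cite{Wi} and \cite{La}, we look for a page in $N$ which is a deformation retract of
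both $U$ and $U'$. The additional task is to keep it a product with a disc.

We shall use twice the following notation. Suppose that $U=P\times I$, where
$P=P\times\{0\}\subset N$ is a thickening. Decompose $P$ into handles of index $\le k$. Let
$P_0$ be the union of those of index $<k$, and let $c_i$ be the cores of the $k$-handles. The
boundary of $(\hbox{$j$-th cocore})\times I$ is a $k$-sphere $S_j\subset N\m P_0$. These
spheres are disjoint, have trivial normal bundles and are null-homotopic in $U$. They generate
the kernel of $H_k(N)\to H_k(U)$. Moreover $S_j$ meets $c_j$ transversally in one point and
misses the other cores. We orient it so that $S_j\cdot c_j=1$.

\begin{proposition}\label{p:page}
Suppose that $U\cong F\times D^{p-1}$, where $p\ge3$ and $F$ is a $d$-thickening. Then, after
replacing $F$ by its boundary connected sum with finitely many copies of $S^k\times D^{d-k}$,
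we have $M\cong M(\phi)$ for some $\phi\in\Diff(F\times D^{p-2})$.
\end{proposition}
\begin{proof}
Put $P=F\times D^{p-2}$, so that $U=P\times I$. Let $H$ be $H_k(N)$ modulo torsion, with its
unimodular $\e$-symmetric intersection form. It surjects onto the free groups $H_k(U)$ and
$H_k(U')$, and the kernels $L$ and $L'$ are Lagrangians. The image $E$ of $H_k(P)$ is a
complement of $L$. It is isotropic because $p\ge 3$: two cycles in $P$ can be moved into
different slices $F\times\{z\}$. We are thus in the setting of \S\ref{ss:alg}.

Introducing a cancelling pair of handles of indices $k$ and $k+1$ replaces $U$ by
$U\,\natural\,(S^k\times D^{k+1})$ and $U'$ by $U'\,\natural\,(D^{k+1}\times S^k)$. We replace
$F$ by $F\,\natural\,(S^k\times D^{d-k})$ accordingly. The effect on $(L,E,L')$ is a
stabilization. By Lemma \ref{l:alg} we may therefore assume that the graph of an even
$X:E\to L$ is a complement of $L'$.

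The group $E=H_k(P)$ is a direct summand of the free group on the $c_i$, and the intersection
form identifies $L$ with its dual. Hence $X$ is induced by a map $c_i\mapsto\sum_jx_{ji}S_j$,
where $(x_{ji})=\beta-\e\beta^T$ for some integer matrix $\beta$. Tube each $c_i$ to disjoint
parallel copies of the framed spheres $S_j$, with multiplicities $x_{ji}$. We obtain framed
immersed discs $c_i'$ in $N\m{\rm int}\,P_0$, with the same framed boundaries as the $c_i$.
For $i\neq l$ we have
\[ c_i'\cdot c_l'=x_{li}+\e x_{il}=0. \]
The disc $c'_i$ has $|x_{ii}|$ double points. This number is zero if $k$ is even, and it is
even if $k$ is odd.

The manifold $N\m{\rm int}\,P_0$ is simply connected and has dimension $2k\ge6$. So the
Whitney trick makes the $c_i'$ disjointly embedded, by a regular homotopy relative to their
boundaries. This homotopy carries the framings along. We thus get a new embedding
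$\gamma:P\to N$ of the \textit{same} manifold $P$, and $\gamma_*H_k(P)$ is the graph of $X$.

In degrees $i<k$ we have $H_i(U)\cong H_i(N)\cong H_i(U')$, and $\gamma$ induces the same
isomorphism $H_i(P)\to H_i(N)$ as the original inclusion. In degree $k$, the graph of $X$ is a
complement of both $L$ and $L'$. Hence both $\gamma(P)\subset U$ and $\gamma(P)\subset U'$ are
homotopy equivalences. By Lemma \ref{l:hcob}, both $U$ and $U'$ are products
$\gamma(P)\times I$, which means that $M\cong M(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:three}]
\textit{Step 1.} Let $U$ be a thickening of the $k$-complex $Y$. Since $(U,N)$ is
$k$-connected, $Y\to U$ deforms to a map $s:Y\to N$. By (W1) and Lemma \ref{l:hcob}, any such
$s$ gives a thickening $P\subset N$ with $U=P\times I$. We show that $P$ can be chosen so that
its intersection pairing on $H_k(P;\bZ/m)$ is zero for every $m\ge 0$.

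Start with any $P$, and take for $Y$ the complex given by its handle decomposition, with
$k$-cells $c_i$. Put $G=H^k(Y;\bZ)$. As $k$ is the top dimension, we have
\[ H_k(Y;\bZ/m)=\Hom(G,\bZ/m),\qquad H^{2k}(Y\times Y;\bZ)=G\otimes G. \]
Let $\lambda\in G\otimes G$ be the pull-back by $s\times s$ of the diagonal class of $N$, with
the sign chosen so that its values on pairs of classes in $H_k(Y;\bZ/m)$ are their
intersection numbers. These values, for all $m$, determine $\lambda$. Decompose $G$ into cyclic
groups with generators $g_i$, and write $\lambda=\sum\lambda_{ij}\,g_i\otimes g_j$, so that
$\lambda_{ji}=\e\lambda_{ij}$. We claim that
\begin{equation}\label{eq:norm}
\lambda=\beta+\e\beta^T\quad\hbox{for some }\beta\in G\otimes G.
\end{equation}

Only the diagonal coefficients need attention. Suppose that $k$ is even. The mod $2$
self-intersection of a class in $N$ is the value on it of $v_k(N)=v_k(M)|_N=0$. Hence each
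$\lambda_{ii}$ is divisible by $2$ in its cyclic group, as required.

Suppose that $k$ is odd. We need $\lambda_{ii}=0$, and it suffices to prove that $x^2=0$ for
all $x\in H^k(N;\bZ/m)$. For $m$ odd or zero this follows from skew-symmetry. For $m>0$ even,
lift $x$ to an integral cochain $\xi$, so that $m$ divides $d\xi$. Steenrod's formulas read
\begin{align*}
d(\xi\cup_1\xi)&=\pm2\,\xi\cup\xi\pm d\xi\cup_1\xi\pm\xi\cup_1d\xi,\\
d(\xi\cup_2d\xi)&=\pm d\xi\cup_2d\xi\pm d\xi\cup_1\xi\pm\xi\cup_1d\xi.
\end{align*}
Whatever the signs, the sum of the right-hand sides is congruent to $\pm2\,\xi\cup\xi$ modulo
$2m$. Evaluating on the integral cycle $[N]$ gives $x^2=0$. This proves (\ref{eq:norm}).

Now change $s$ on each cell $c_i$ by the element $\sum_jy_{ji}S_j\in\pi_k(N)$, where
$y=(y_{ji})$ is an integer matrix. The homotopy class of $Y\to U$ is unchanged. Since
$S_j\cdot c_i=\delta_{ij}$ and the $S_j$ have zero intersections with one another, $\lambda$
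changes by the class of $y^T+\e y$. By (\ref{eq:norm}) we can choose $y$ so that the new
$\lambda$ is zero. We let $P$ be the thickening given by the new map $s$.

\smallskip
\noindent
\textit{Step 2.} The pair $(P,\partial P)$ is $(k-1)$-connected, and
$\pi_k(P,\partial P)=H_k(P,\partial P)=G$. The only obstruction to deforming $Y\to P$ into
$\partial P$ thus lies in $H^k(Y;G)=G\otimes G$. Its value on a class in $H_k(P;\bZ/m)$ is the
image of that class in $H_k(P,\partial P;\bZ/m)=G/mG$. By duality the obstruction is
$\pm\lambda=0$.

The resulting map $Y\to\partial P$ is an isomorphism on $\pi_i$ for $i\le k-2$, so it is
$2$-connected. Since $k\ge4$, (W1) applies with $w=2k-1$ and gives a thickening
$F\subset\partial P$. By Lemma \ref{l:hcob} we have $P=F\times I$, hence $U=F\times D^2$.

\smallskip
\noindent
\textit{Step 3.} By Proposition \ref{p:page}, $M\cong M(\phi)$ with $\phi\in\Diff(F\times I)$,
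where $F$ is simply connected of dimension $2k-1\ge7$. Let $\mathcal C(F)$ be the group of
pseudo-isotopies of $F$ relative to $\partial F$. Restriction to $F\times\{1\}$ gives a
fibration $\mathcal C(F)\to\Diff(F)$, and thus an exact sequence
\[ \pi_1\Diff(F)\to\pi_0\Diff(F\times I)\to\pi_0\mathcal C(F), \]
whose first map takes a loop to the corresponding level-preserving diffeomorphism. By Cerf's
theorem \cite{Ce} (see \cite{HW} for manifolds with boundary), $\pi_0\mathcal C(F)=0$. So
$\phi$ is isotopic to a level-preserving diffeomorphism, and Lemma \ref{l:mono} completes the
proof.
\end{proof}

\section{Arbitrary codimension}\label{higher}

For $p\ge4$ we replace Cerf's theorem by a comparison with the disc. Let $\bDiff(F)$ be the
block diffeomorphism group of a compact $d$-manifold $F$. The group $\pi_j\bDiff(F)$ consists
of the concordance classes of elements of $\Diff(F\times D^j)$. Putting
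$\mathcal Q(F)=\bDiff(F)/\Diff(F)$, we have an exact sequence
\begin{equation}\label{eq:block}
\pi_j\Diff(F)\longrightarrow\pi_j\bDiff(F)\stackrel{o}{\longrightarrow}\pi_j\mathcal Q(F).
\end{equation}
It is natural for embeddings of codimension zero, through extension by the identity. The
kernel of $o$ consists of the classes of diffeomorphisms commuting with the projection to
$D^j$. We use the following consequence of Morlet's disjunction lemma
\cite[Corollary 3.2]{BLR}.

\smallskip
\noindent
(M) If $F$ is $r$-connected with $2\le r\le d-4$, then the inclusion of a disc $D^d\subset F$
induces a $(2r-2)$-connected map $\mathcal Q(D^d)\to\mathcal Q(F)$.

\begin{proof}[Proof of Theorem \ref{t:all}]
The case $p=3$ follows from Theorem \ref{t:three}, so let $p\ge4$. Write $n=2k+1$ and
$d=n-p+1$. The hypothesis $n\ge2p+3$ means $k\ge p+1$, and gives $d\ge k+3$. Let $U$ be as in
\S\ref{simply}. It is a thickening of a $k$-complex $Y$, which is $(p-2)$-connected because
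$M$ is.

The constant map $Y\to\bR^d$ is $(p-1)$-connected, and $p-1=2k-d+1$. By (W1) there is a
$d$-thickening $F\subset\bR^d$ of $Y$. Both $F\times D^{p-1}$ and $U$ are stably
parallelizable $(2k+1)$-thickenings of $Y$, so they are diffeomorphic by (W2). Proposition
\ref{p:page} gives $M\cong M(\phi)$ with $\phi\in\Diff(F\times D^{p-2})$. The enlarged
manifold $F$ is still $(p-2)$-connected and still embeds in $\bR^d$.

Choose orientation-preserving embeddings $i:D^d\to F$ and $e:F\to D^d$. The composite $ei$ is
isotopic to the identity, so $e_*i_*$ is the identity on all the groups in (\ref{eq:block}).
Take $j=p-2$. Since $j\le 2(p-2)-2$, (M) shows that
$i_*:\pi_j\mathcal Q(D^d)\to\pi_j\mathcal Q(F)$ is onto. Therefore $e_*$ is injective on
$\pi_j\mathcal Q(F)$.

Consider the class
\[ [\phi']:=[\phi]-i_*e_*[\phi]\in\pi_j\bDiff(F). \]
It satisfies $e_*[\phi']=0$, hence $o[\phi']=0$. By (\ref{eq:block}) and Lemma \ref{l:mono},
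$M(\phi')$ has an open book of codimension $p$ with page $F$. Finally, $\phi'$ differs from
$\phi$ by a diffeomorphism supported in the disc $i(D^d)\times D^{p-2}$. By \S\ref{ss:mono},
$M(\phi')\cong M\#\Sigma$ for a homotopy sphere $\Sigma$.
\end{proof}

\begin{remark}\label{r:range}
Let $p\ge3$ and $n\le2p-2$. If a $(p-2)$-connected $M^n$ has an open book of codimension $p$
with $K\ne\emptyset$, then $M$ is a homotopy sphere.

Indeed, $M\m K$ is $(p-2)$-connected by general position, and a normal sphere of $K$ gives a
section of $\theta$. So the page $F$ is $(p-2)$-connected. It has non-empty boundary and
dimension at most $p-1$, hence is contractible. The splitting $M=M_v\cup M_{-v}$ of
\S\ref{obstr} and Lefschetz duality show that the simply connected manifold $M$ has the
homology of a sphere.
\end{remark}

\end{document}
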